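\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{property}[thm]{Property}
\numberwithin{equation}{section}
\DeclareMathOperator{\colim}{colim}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OI}{\mathbf{OI}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pd}{\partial}
\newcommand{\dd}{\mathrm d}
\newcommand{\MC}{\mathcal{MC}}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title{A short proof that M-homology\\ is ordinary homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joyce's {\it M-homology\/} $MH_*(Y;R)$ of a manifold $Y$ has chains $[V,n,s,t]$ made of a manifold with corners $V$ and maps $s:V\to\R^n$, $t:V\to Y$. We give a short proof of his theorem that it satisfies the Eilenberg--Steenrod axioms, is canonically isomorphic to singular homology, and has flabby cosheaves of chains. The commutative ring $R$ is arbitrary, and $V$ may range over any of the categories that Joyce allows.

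The main observation is that the complex of M-chains is a colimit, over the category of finite ordinals and increasing injections, of complexes in which $n$ is fixed. This category is not filtered, but colimits over it are exact. So the Dimension Axiom, the hard part of the original proof, can be checked for one $n$ at a time, where it follows from Sard's Theorem. We also deduce that M-cohomology is ordinary cohomology.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{s1}

This paper gives a new proof of the main theorem of Joyce \cite{Joyc}, which identifies the M-homology of a manifold with its ordinary homology. The chief difficulty is to compute the M-homology of a point. We do this using three facts, each with a proof of a few paragraphs:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item The complex of M-chains is the colimit of a diagram of complexes $C^n_*$, indexed by the category $\OI$ of finite ordinals and increasing injections.
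\item For a point, each $C^n_*$ has homology $R$, concentrated in degree $0$.
\item Colimits over $\OI$ commute with homology.
\end{itemize}

The theorem is stated in \S\ref{s11}, and compared with earlier work in \S\ref{s12}--\S\ref{s13}. Sections \ref{s2} and \ref{s3} collect background material. Section \ref{s4} derives the theorem and its analogue for cohomology, with some proofs deferred to \S\ref{s5} and \S\ref{s6}. From \cite{Joyc} we assume only definitions and hypotheses.

\subsection{M-homology and the main theorem}
\label{s11}

Fix a commutative ring $R$. A {\it manifold\/} is smooth, second countable and without boundary. A {\it manifold with corners\/} $V$ has an interior $V^\circ$ and a boundary $i_V:\pd V\to V$. The term may be read in its usual sense, or in the more general sense of \S\ref{s3}. We omit projections from formulae for maps out of products.

\begin{dfn}
\label{d11}
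A {\it geometric $d$-chain\/} in a manifold $M$ is a finite list, written $c=\sum_ia_i(V_i,f_i)$, of coefficients $a_i\in R$, oriented $d$-manifolds with corners $V_i$ and smooth maps $f_i:V_i\to M$. Terms with $a_i=0$ are not discarded. We call $c$ {\it proper\/} if all the $f_i$ are proper.

A point $z\in M$ is {\it good\/} for $c$ if each $f_i^{-1}(z)$ is a finite subset of $V_i^\circ$, at whose points $f_i$ is an immersion. For good $z$ and an oriented $d$-plane $P\subseteq T_zM$, define the {\it multiplicity\/}
\[
\mu_c(z,P)=\sum_{i,\ v\in f_i^{-1}(z)\,:\ \mathrm{Im}\,T_vf_i=P}\pm a_i,
\]
with sign $+$ exactly when $T_vf_i:T_vV_i^\circ\to P$ preserves orientation. We call $c$ {\it null\/} if all its multiplicities vanish. It is null, or proper, {\it over\/} an open set $W\subseteq M$ if the geometric chain $\sum_ia_i(f_i^{-1}(W),f_i)$ in $W$ is so.
\end{dfn}

In this language, Joyce's definition \cite[Def.~4.1]{Joyc} reads as follows.

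\begin{dfn}
\label{d12}
Let $Y$ be a manifold and $k\in\Z$. A {\it generator\/} $[V,n,s,t]$ of degree $k$ consists of an integer $n\ge0$, an oriented $(n+k)$-manifold with corners $V$, a smooth map $s:V\to\R^n$ proper over some neighbourhood of $0$, and a smooth map $t:V\to Y$, up to orientation-preserving diffeomorphism of $V$. The module of {\it M-chains\/} $MC_k(Y)=MC_k(Y;R)$ is the free $R$-module on these, modulo two kinds of relation:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(i)] For $0\le i\le n$, with $u$ the coordinate on $\R$,
\[
[V,n,s,t]=(-1)^{n-i}\bigl[V\times\R,n+1,(s_1,\ldots,s_i,u,s_{i+1},\ldots,s_n),t\bigr].
\]
\item[(ii)] $\sum_ia_i[V_i,n,s_i,t_i]=0$ whenever $0\in\R^n$ has an open neighbourhood $X$ such that the $s_i$ are proper over $X$ and $\sum_ia_i(V_i,(s_i,t_i))$ is null over $X\times Y$.
\end{itemize}
The boundary, and the pushforward by a smooth map $f:Y\to Y'$, are
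\[
\pd[V,n,s,t]=[\pd V,n,s\circ i_V,t\circ i_V],\qquad f_*[V,n,s,t]=[V,n,s,f\circ t].
\]
For $Z\subseteq Y$ open, the {\it M-homology\/} $MH_*(Y,Z;R)$ is the homology of the cokernel of $MC_*(Z)\to MC_*(Y)$. We omit $Z$ if it is empty.
\end{dfn}

Here is the theorem. Homology theories and cosheaves are defined in \S\ref{s2}.

\begin{thm}[Joyce]
\label{main}
The maps $\pd$ and $f_*$ are well defined, and $\pd^2=0$. Also:
\smallskip

\noindent{\bf(a)} $MH_*(-;R)$ is a homology theory of manifolds. For any homology theory of manifolds $H_*$ over $R$ there is exactly one morphism $H_*\to MH_*(-;R)$, and it is an isomorphism. For smooth singular homology it is induced by the chain map $F$ taking a smooth simplex $\sigma:\Delta_k\to Y$ to $[\Delta_k,0,0,\sigma]$.
\smallskip

\noindent{\bf(b)} For every manifold $Y$ and $k\in\Z$, the modules $MC_k(U)$ for open $U\subseteq Y$, with the pushforwards by inclusions, form a flabby cosheaf on $Y$.
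\end{thm}

\begin{rem}
This is \cite[Th.~1.4]{Joyc}, in the stronger form of \cite[\S4.1]{Joyc}, which includes relative groups and general categories of manifolds with corners. We treat M-cohomology in \S\ref{s42}. The further material of \cite[\S4.3--\S5]{Joyc}, such as products and the de Rham and orbifold variants, is not part of this theorem, and we do not discuss it.
\end{rem}

\subsection{Comparison with the original proof}
\label{s12}

If relation (i) only allowed a new coordinate in the last position, $MC_*(Y)$ would be a direct limit over $n$, and its homology could be computed with $n$ fixed. But (i) identifies $n+1$ different maps from level $n$ to level $n+1$, so it is not clear that a cycle can be represented by cycles at fixed levels. Joyce proves this for a point in \cite[\S7.4]{Joyc}. He rearranges the uses of (i) by a double induction, slicing along generic hyperplanes, and then corrects the representatives. Degree $0$ needs a constancy lemma and a second use of the induction.

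Our contribution is to see that this difficulty is not geometric. It disappears for {\it every\/} diagram of complexes over $\OI$, by Theorem \ref{exact}. Thus \S\ref{s52} and \S\ref{s63} below replace all of \cite[\S7.4]{Joyc}.

The geometric constructions that remain are Joyce's: the modules with $n$ fixed and the translation homotopy \cite[\S7.4, \S8.1]{Joyc}, the count of boundary points above a small disc \cite[\S7.1]{Joyc}, the cut-off operators \cite[\S7.2]{Joyc}, and the prisms \cite[\S7.3, \S7.7]{Joyc}. We shorten the arguments around them by checking relation (ii) once, in Proposition~\ref{null}.

\subsection{Related work}
\label{s13}

The exactness of colimits over $\OI$ is due to Isbell and Mitchell \cite{IsMi}, as a counterexample to a conjecture of Oberst \cite{Ober}. We include a complete proof. It uses iterated ultrafilter limits, a standard device in Ramsey theory, and was suggested by Pestov's fixed point theorem for the order automorphisms of $\mathbb Q$ \cite{Pest}. Uniqueness of homology theories on manifolds was studied by Kreck and Singhof \cite{KrSi}, and the version we need is \cite[Th.~2.3]{Joyc}. We deduce it from the theorem of Eilenberg and Steenrod \cite{EiSt} using Milnor's telescope \cite{Miln}.

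Lipyanskiy \cite{Lipy}, Friedman, Medina-Mardones and Sinha \cite{FMS}, and Yu \cite{Yu1,Yu2} compare other complexes of manifolds with corners with singular homology. De Pauw \cite{DePa} and Mitsuishi \cite{Mits} do the same for integral currents, which relation (ii) resembles. These theories have no map $s$ and no relation (i), so the difficulty above does not arise for them. We know of no earlier proof of Theorem \ref{main} other than Joyce's.

\section{Background on homology and colimits}
\label{s2}

\subsection{Homology theories and cosheaves}

\begin{dfn}
Consider pairs $(Y,Z)$ of a manifold and an open subset, and smooth maps of pairs. A {\it homology theory of manifolds\/} over $R$ consists of functors $H_k(Y,Z)$ to $R$-modules for $k\in\Z$, and natural maps $\pd:H_k(Y,Z)\to H_{k-1}(Z)$, satisfying:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item (Exactness.) The long sequence of each pair is exact.
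\item (Homotopy.) Smoothly homotopic maps of pairs induce the same map.
\item (Excision.) $H_*(T,T\cap U)\to H_*(T\cup U,U)$ is an isomorphism for all open $T,U\subseteq Y$.
\item (Additivity.) $H_*$ takes countable disjoint unions to direct sums.
\item (Dimension.) $H_k(*)=0$ for $k\ne0$, and an isomorphism $H_0(*)\cong R$ is given.
\end{itemize}
A {\it morphism\/} of theories is a natural transformation compatible with $\pd$ and with the isomorphisms $H_0(*)\cong R$.
\end{dfn}

Smooth singular homology is an example, since the inclusion of smooth into continuous singular chains is a quasi-isomorphism \cite[\S V.9]{Bre1}. The next theorem has nothing to do with M-chains. We prove it in \S\ref{s51}.

\begin{thm}
\label{unique}
From any homology theory of manifolds over $R$ to any other there is exactly one morphism. Hence every morphism is an isomorphism.
\end{thm}

\begin{dfn}
A {\it flabby cosheaf\/} on $Y$ is a covariant functor $E$ from open subsets of $Y$ to $R$-modules, with $E(\emptyset)=0$, such that all maps $E(U)\to E(Y)$ are injective, and as submodules of $E(Y)$
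\begin{equation}
\label{cosheaf}
\begin{gathered}
E(T\cap U)=E(T)\cap E(U),\qquad E(T\cup U)=E(T)+E(U),\\
\textstyle E\bigl(\bigcup_aU_a\bigr)=\bigcup_aE(U_a)\quad\text{for }U_1\subseteq U_2\subseteq\cdots.
\end{gathered}
\end{equation}
The first line says that $E(T\cap U)\to E(T)\oplus E(U)\to E(T\cup U)\to0$ is exact, so this agrees with \cite[\S2.5]{Joyc}.
\end{dfn}

\subsection{Colimits over increasing injections}

Let $\OI$ have objects $[n]=\{1,\ldots,n\}$ for $n\ge0$, and morphisms the strictly increasing maps. A {\it diagram\/} $A$ is a functor from $\OI$ to $R$-modules, written $[n]\mapsto A^n$, $\iota\mapsto\iota_*$. Its colimit is $\bigoplus_nA^n$ modulo the relations $a=\iota_*a$. The constant diagram $R$ has colimit $R$. The following is proved in \S\ref{s52}.

\begin{thm}[Isbell--Mitchell]
\label{exact}
The functor $\colim$ on diagrams is exact. So $H_k(\colim C_*)\cong\colim H_k(C_*)$ for every diagram of chain complexes $C_*$.
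\end{thm}

\section{Manifolds with corners}
\label{s3}

`Manifolds with corners' and `smooth maps' will mean the objects and morphisms of a fixed category satisfying Joyce's hypotheses \cite[Assumptions 3.12--3.18]{Joyc}. We list the parts of these that we use. For ordinary manifolds with corners they are standard facts, where a point of $\pd V$ is a point of $V$ together with a local boundary face through it.

\begin{property}
\label{prop}
{\bf(a)} Objects have locally compact Hausdorff underlying spaces. Products, disjoint unions and open subsets exist, with the expected spaces, dimensions, orientations and interiors. Manifolds form a full subcategory, and each interior $V^\circ\subseteq V$ is open and is a manifold. Intervals and simplices, with their smooth maps to manifolds, belong to the category.
\smallskip

\noindent{\bf(b)} The map $i_V$ is proper. Boundaries commute with diffeomorphisms, disjoint unions and passing to open subsets, and are as usual for manifolds, intervals and simplices. There is an orientation-reversing involution of $\pd^2V$ over $V$.
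\smallskip

\noindent{\bf(c)} Transverse maps from $W$ and $V$ to a manifold $Y$ have a fibre product, with the expected space, dimension, orientation and interior. Oriented fibre products are associative, and
\begin{equation}
\label{leibniz}
\pd(W\times_YV)=(\pd W\times_YV)\amalg(-1)^{\dim W+\dim Y}(W\times_Y\pd V).
\end{equation}
Transversality is a local condition. It holds if one map is a submersion, or if $Y=Y_1\times Y_2$ and $W\to Y_1$, $V\to Y_2$ are submersions. Projections are submersions, and submersions compose. If $V\to Y$ is a submersion, so are $\pd V\to Y$ and $W\times_YV\to W$.
\smallskip

\noindent{\bf(d)} Let $g:V\to\R^e$ be smooth. If $\dim V\le e$, then $g(V\setminus V^\circ)$ has measure zero. If $\dim V\ge e$, then $g$ is a submersion near $g^{-1}(x)$ for almost all $x$.
\smallskip

\noindent{\bf(e)} Objects of dimension $0$ are manifolds. The boundary of a compact oriented object of dimension $1$ has signed count zero.
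\end{property}

When $\dim V\le e$, call $x$ a {\it regular value\/} of $g:V\to\R^e$ if every $v\in g^{-1}(x)$ lies in $V^\circ$ and has $T_vg$ invertible. If $\dim V<e$ this means that $g^{-1}(x)=\emptyset$. Almost every $x$ is regular, by (d) and Sard's Theorem on $V^\circ$. If $V$ is oriented, $x$ is regular and $g^{-1}(x)$ is finite, we write $\deg(g,x)$ for its signed count.

\begin{lem}
\label{count}
Let $V$ be oriented of dimension $d\ge1$, and $(p,q):V\to\R^{d-1}\times\R$ be smooth. For almost all $(w,r)$, if $\{p=w,\ q\le r\}\subseteq V$ is compact then
\[
\deg\bigl(p\circ i_V\vert_{\{q\circ i_V<r\}},w\bigr)=\pm\deg\bigl((p,q),(w,r)\bigr),
\]
where both sides are defined and the sign depends only on $d$.
\end{lem}

\begin{proof}
Take $(w,r)$ regular for $(p,q)$ and $(p,q)\circ i_V$, with $w$ regular for $p\circ i_V$ and $p$ a submersion near $p^{-1}(w)$. Then $(p,q)$ is transverse to the ray $L=\{w\}\times(-\infty,r]$: at the endpoint because $(p,q)$ is a submersion, and elsewhere because $p$ and $L\to\R$ are. So $V\times_{\R^d}L$ is compact of dimension $1$. By \eqref{leibniz} its boundary consists of the points counted by the two degrees, with the same signs up to factors depending only on $d$. Now apply (e).
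\end{proof}

\section{M-homology and M-cohomology}
\label{s4}

\subsection{M-homology}
\label{s41}

Pushforwards, products and boundaries of geometric chains are formed term by term. The next proposition is proved in \S\ref{s61}.

\begin{prop}
\label{null}
Let $c$ be a null geometric chain in $M$. Then:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[{\bf(a)}] $\phi_*c$ is null for every smooth map of manifolds $\phi:M\to M'$.
\item[{\bf(b)}] $c\times c'$ and $c'\times c$ are null for every geometric chain $c'$.
\item[{\bf(c)}] If $c$ is proper, then $\pd c$ is null.
\end{itemize}
\end{prop}

Write $C^n_k(Y)$ for the free $R$-module on the generators $[V,n,s,t]$ of degree $k$ with $n$ fixed, modulo relation (ii) alone. By parts (a) and (c), $f_*$ and $\pd$ are well defined on $C^n_*(Y)$. They visibly respect (i), so they are also well defined on $MC_*(Y)$. We record three consequences of (ii).
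\begin{itemize}
\item[(A)] Generators are additive under disjoint union, and change sign with the orientation of $V$. Also $\pd^2=0$, as the involution of $\pd^2V$ cancels the terms of each multiplicity in pairs. If $k>\dim Y$ then $C^n_k(Y)=0$, as there are no planes $P$.
\item[(B)] A generator is unchanged if $V$ is replaced by an open neighbourhood of $s^{-1}(0)$, since by properness this contains $s^{-1}(X)$ for a neighbourhood $X$ of $0$. Call the compact set $t(s^{-1}(0))$ the {\it carrier\/} of $[V,n,s,t]$. Then a generator with carrier in an open set $T\subseteq Y$ comes from $T$, and a generator with empty carrier is zero.
\item[(C)] A sum of generators which vanishes in $C^n_k(Y)$ becomes a single instance of (ii) after appending terms with coefficient $0$. Indeed, it is formally a linear combination of instances of (ii). Append every generator occurring in these, intersect their neighbourhoods $X$, and use that multiplicities are linear in the coefficients.
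\end{itemize}

The next proposition is Theorem \ref{main}(b). It is proved in \S\ref{s62}.

\begin{prop}
\label{flabby}
$U\mapsto MC_k(U)$ is a flabby cosheaf on $Y$.
\end{prop}

\begin{prop}
\label{htpy}
M-homology satisfies the Homotopy Axiom.
\end{prop}

\begin{proof}
After reparametrizing, a homotopy from $g_0$ to $g_1$ is a smooth map of pairs $g:\R\times(Y,Z)\to(Y',Z')$. With $\lambda$ the coordinate on $[0,1]$, put
\[
G[V,n,s,t]=\bigl[[0,1]\times V,n,s,g(\lambda,t)\bigr].
\]
This respects (i), and respects (ii) by Proposition \ref{null}(a),(b). It takes M-chains in $Z$ to M-chains in $Z'$, and $\pd G+G\pd=(g_1)_*-(g_0)_*$ by \eqref{leibniz} and (A).
\end{proof}

We now express relation (i) as a colimit.

\begin{dfn}
For $\iota:[n]\to[N]$ in $\OI$, choose an $N\times N$ permutation matrix $Q$ taking the $j$th basis vector to the $\iota(j)$th for $j\le n$. Define $\iota_*:C^n_k(Y)\to C^N_k(Y)$ by
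\begin{equation}
\label{stab}
\iota_*[V,n,s,t]=\det Q\cdot\bigl[V\times\R^{N-n},N,Q\circ(s\times\id),t\bigr].
\end{equation}
This is well defined by Proposition \ref{null}(a),(b), and commutes with $\pd$. It does not depend on $Q$, since permuting the coordinates of $\R^{N-n}$ changes $\det Q$ and the orientation of $V\times\R^{N-n}$ by the same sign. Hence $(\kappa\circ\iota)_*=\kappa_*\circ\iota_*$, and $[n]\mapsto C^n_*(Y)$ is a diagram of chain complexes.
\end{dfn}

If $\iota:[n]\to[n+1]$ omits $i+1$, then $\det Q=(-1)^{n-i}$, and \eqref{stab} is the right hand side of relation (i). Such $\iota$ generate $\OI$. Therefore
\begin{equation}
\label{colim}
MC_*(Y)=\colim C^n_*(Y).
\end{equation}

For $Y=*$, drop $t$ from the notation, and put $e_n=[\R^n,n,\id]\in C^n_0(*)$. These are cycles with $\iota_*e_n=e_N$. We prove the following in \S\ref{s63}.

\begin{prop}
\label{level}
$H_0(C^n_*(*))$ is freely generated by $e_n$, and $H_k(C^n_*(*))=0$ for $k\ne0$.
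\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Only (a) remains. By Proposition \ref{level}, the diagram $[n]\mapsto H_k(C^n_*(*))$ is the constant diagram $R$ for $k=0$, and is zero otherwise. So \eqref{colim} and Theorem \ref{exact} give the Dimension Axiom, with $e_0$ corresponding to $1\in R$.

The Homotopy Axiom is Proposition \ref{htpy}. The other axioms follow from Proposition \ref{flabby}. Injectivity of $MC_*(Z)\to MC_*(Y)$ gives the natural long exact sequence, and \eqref{cosheaf} gives Excision and Additivity at the level of chains.

Finally, $F$ is a chain map by (A). It commutes with pushforwards and takes the $0$-simplex of $*$ to $e_0$, so it induces a morphism of homology theories. Theorem \ref{unique} now gives the remaining claims.
\end{proof}

\subsection{M-cohomology}
\label{s42}

This subsection is not needed for Theorem \ref{main}. The definition is that of \cite[\S4.2]{Joyc}.

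\begin{dfn}
Let $\cP^k(Y)$ be generated by classes $[V,n,s,t]$ in which $t:V\to Y$ is a cooriented submersion, $\dim V=\dim Y+n-k$, and $(s,t)$ is proper over a neighbourhood of $\{0\}\times Y$ in $\R^n\times Y$. Impose (i) and (ii), where (ii) now asks that $\sum_ia_i(V_i,(s_i,t_i))$ be proper and null over some open neighbourhood of $\{0\}\times Y$. Local orientations of $Y$ are used to turn coorientations into orientations.

Define $\dd:\cP^k(Y)\to\cP^{k+1}(Y)$ by the formula for $\pd$. For smooth $f:Y'\to Y$, put $e=\dim Y'-\dim Y$ and
\begin{equation}
\label{pull}
f^*[V,n,s,t]=(-1)^{ke}\bigl[Y'\times_YV,n,s,\pi_{Y'}\bigr].
\end{equation}
Let $\MC^k_Y$ be the sheafification of $U\mapsto\cP^k(U)$. The {\it M-cohomology\/} $MH^*(Y,Z;R)$ is the cohomology of the cocone of $\MC^*_Y(Y)\to\MC^*_Y(Z)$.
\end{dfn}

\begin{rem}
Written with $V\times_YY'$, as in \cite[(4.21)]{Joyc}, the sign in \eqref{pull} is $(-1)^{ne}$. No sign is displayed there, but it is needed for $f^*$ to respect (i). It does not affect the groups $MH^*(Y,Z;R)$, which involve only $e=0$.
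\end{rem}

The next theorem is proved in \S\ref{s64}.

\begin{thm}[Joyce]
\label{coh}
The maps $\dd,f^*$ are well defined, and $\MC^*_Y$ is a soft resolution of the constant sheaf $R_Y$. M-cohomology is naturally isomorphic to singular cohomology, compatibly with the long exact sequences of pairs. In particular it satisfies the Eilenberg--Steenrod axioms.
\end{thm}

\section{Proofs of results in \S\ref{s2}}
\label{s5}

\subsection{Proof of Theorem \ref{unique}}
\label{s51}

We use the uniqueness theorem of Eilenberg and Steenrod \cite[Th.~III.10.1]{EiSt}: if $h_*,h'_*$ satisfy their axioms on compact triangulable pairs and continuous maps, then every homomorphism $h_0(*)\to h'_0(*)$ extends uniquely to a natural transformation commuting with $\pd$.

Let $H_*$ be a homology theory of manifolds. By Whitney approximation and the five lemma, $H_*$ inverts any smooth map of pairs which is a homotopy equivalence on both terms. For a compact polyhedral pair $(K,L)$ in a Euclidean space, put
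\[
h_*(K,L)=\varprojlim H_*(U,W),
\]
the limit over pairs of open neighbourhoods. The pairs in which $U,W$ deformation retract to $K,L$ are cofinal, and the maps between them induce isomorphisms. So $h_*$ inherits Exactness and Dimension. It inherits Excision too: as $U,W$ run over neighbourhoods of compact polyhedra $A,B$, the pairs $(U,U\cap W)$ and $(U\cup W,W)$ are cofinal for $(A,A\cap B)$ and $(A\cup B,B)$.

A continuous map $f:(K,L)\to(Y,Z)$ extends to a neighbourhood of $K$, where it can be approximated by a smooth map. As $L$ is compact and $Z$ is open, we get a smooth map $(U,W)\to(Y,Z)$ whose restriction is homotopic to $f$. The same argument applied to homotopies shows that this map is determined by the homotopy class of $f$, up to smooth homotopy and shrinking $(U,W)$. So $f$ induces $h_*(K,L)\to H_*(Y,Z)$. Letting $(Y,Z)$ run over the neighbourhoods of a second polyhedral pair makes $h_*$ a homotopy invariant functor. Thus $h_*$ satisfies the Eilenberg--Steenrod axioms.

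Exhaust a pair $(Y,Z)$ by compact codimension $0$ submanifolds with boundary $K_a\subseteq K_{a+1}^\circ$ and $L_a\subseteq L_{a+1}^\circ$, with $L_a\subseteq K_a^\circ$. The pairs $(K_a,L_a)$ are triangulable. We claim that
\begin{equation}
\label{compact}
\varinjlim h_*(K_a,L_a)\longrightarrow H_*(Y,Z)\quad\text{is an isomorphism.}
\end{equation}
By the five lemma we may take $Z=\emptyset$. Adding a collar to $K_a$ gives an open set $U_a\subseteq K_{a+1}$ with $h_*(K_a)\cong H_*(U_a)$. The open set $\bigcup_aU_a\times(a-1,a+1)\subseteq Y\times\R$ has nonempty convex fibres over $Y$, so its projection to $Y$ is a homotopy equivalence. Cover it by the unions over even and over odd $a$. By Additivity, the Mayer--Vietoris sequence of this cover is
\[
\textstyle\cdots\to\bigoplus_aH_k(U_a)\to\bigoplus_aH_k(U_a)\to H_k(Y)\to\cdots.
\]
The first map takes $x\in H_k(U_a)$ to $\pm(x-j_*x)$, for $j:U_a\to U_{a+1}$ the inclusion. It is injective with cokernel $\varinjlim H_k(U_a)$, which proves \eqref{compact}.

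Given a second theory $H'_*$, let $\tau:h_*\to h'_*$ be the unique transformation extending $\id_R$. By \eqref{compact} it induces maps $H_*(Y,Z)\to H'_*(Y,Z)$ commuting with $\pd$. These are natural and independent of the exhaustion, since a map of pairs takes each term of one exhaustion into some term of another. Conversely, any morphism $H_*\to H'_*$ induces a transformation $h_*\to h'_*$, which must be $\tau$, and by \eqref{compact} it is determined by $\tau$.\qed

\subsection{Proof of Theorem \ref{exact}}
\label{s52}

Colimits are right exact, so we must show that $\colim A\to\colim B$ is injective for each subdiagram $A\subseteq B$. Homomorphisms to $\R/\Z$ separate the points of an abelian group. So it is enough to show that every homomorphism $\chi:\colim A\to\R/\Z$ factors through $\colim B$.

Let $A^\infty\subseteq B^\infty$ be the ordinary direct limits along $[0]\subset[1]\subset\cdots$. As $\R/\Z$ is divisible, the composite $A^\infty\to\colim A\to\R/\Z$ extends to a homomorphism $\psi:B^\infty\to\R/\Z$. For $b\in B^n$ and positive integers $i_1<\cdots<i_n$, write $b(i_1,\ldots,i_n)\in B^\infty$ for the image of $b$ under the injection $j\mapsto i_j$.

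Fix a nonprincipal ultrafilter on the positive integers. Since $\R/\Z$ is compact, every sequence in it, defined for all large indices, has a limit along the ultrafilter. These limits are additive. Define homomorphisms $\bar\chi:B^n\to\R/\Z$ by
\[
\bar\chi(b)=\lim_{i_1}\cdots\lim_{i_n}\psi\bigl(b(i_1,\ldots,i_n)\bigr).
\]
For $\iota:[n]\to[N]$ we have $(\iota_*b)(i_1,\ldots,i_N)=b(i_{\iota(1)},\ldots,i_{\iota(n)})$. A limit over a variable that does not occur has no effect, and the other limits keep their order because $\iota$ is increasing. So $\bar\chi(\iota_*b)=\bar\chi(b)$, and $\bar\chi$ descends to $\colim B$. For $a\in A^n$, every $\psi(a(i_1,\ldots,i_n))$ equals $\chi(a)$, so $\bar\chi(a)=\chi(a)$.\qed

\section{Proofs of results in \S\ref{s4}}
\label{s6}

\subsection{Proof of Proposition \ref{null}}
\label{s61}

For (a), let $z'$ be good for $\phi_*c$. Then every $z\in\phi^{-1}(z')$ is good for $c$, and $\mu_{\phi_*c}(z',P')=\sum\mu_c(z,P)=0$. The sum is over these $z$ and the oriented planes $P$ which $T_z\phi$ takes isomorphically onto the oriented plane $P'$.

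For (b), let $(z,z')$ be good for $c\times c'$. We may suppose that some point of $c\times c'$ lies above it. Then $z$ is good for $c$ and $z'$ is good for $c'$. The only planes that occur are of the form $P\oplus P'$, with multiplicity $\mu_c(z,P)\mu_{c'}(z',P')=0$. The case of $c'\times c$ is the same.

For (c), let $c=\sum_ia_i(V_i,f_i)$ have dimension $d\ge1$, let $z$ be good for $\pd c$, and let $P\subseteq T_zM$ be an oriented $(d-1)$-plane. Restricting to a chart, we may suppose that $M=\R^{d-1}\times\R^l$, $z=0$ and $P=\R^{d-1}\times\{0\}$. Put
\[
\phi(w,y)=(w,|y|^2),\qquad D(w,r)=\{w\}\times\{y\in\R^l:|y|^2\le r\}.
\]

As $\pd c$ is proper, over a neighbourhood of $0$ it consists of finitely many embedded sheets through $0$, one for each point above $0$. Consider those tangent planes of sheets at $0$ which differ from $P$, ignoring orientations. They meet $P$ in proper subspaces. So we can choose $w_0\in P$ outside all of them, and then $r_0>0$ so that all of them miss $D(w_0,r_0)$.

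Under magnification about $0$, each sheet converges to its tangent plane, in $C^1$ on compact sets. So after rescaling the coordinates, the following holds for all $(w,r)$ near $(w_0,r_0)$. Each sheet tangent to $P$ is a graph over a ball in $P$, and meets $D(w,r)$ once, at a point with $|y|^2<r$. No other part of $\pd c$ meets $D(w,r)$.

Each $f_i^{-1}(D(w,r))$ is compact. Apply Lemma \ref{count} to the maps $\phi\circ f_i$ at a generic such $(w,r)$, multiply by $a_i$, and add. This gives
\[
\mu_{\pd c}(0,P)=\pm\mu_{\phi_*c}\bigl((w,r),\R^d\bigr),
\]
which is zero by (a).\qed

\subsection{Proof of Proposition \ref{flabby}}
\label{s62}

Put $J_+=[0,\infty)$ and $J_-=(-\infty,0]$, with coordinate $u$. For a smooth function $f:Y\to\R$ and a generator $\gamma=[V,n,s,t]$, define generators
\begin{equation}
\label{cut}
\theta_\pm\gamma=\bigl[V\times J_\pm,n+1,(s,u-f\circ t),t\bigr].
\end{equation}
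The carrier of $\theta_\pm\gamma$ is the part of the carrier of $\gamma$ where $\pm f\ge0$. The geometric chain $J_++J_--\R$ in $\R$ is null. So Proposition \ref{null}(a),(b), the shear $u\mapsto u-f\circ t$ and relation (i) give
\begin{equation}
\label{sum}
\theta_+\gamma+\theta_-\gamma=\bigl[V\times\R,n+1,(s,u-f\circ t),t\bigr]=\gamma\quad\text{in }MC_k(Y).
\end{equation}

Suppose $T$ is an open set containing $\{f\ge0\}$. By (B), replacing $V$ by $t^{-1}(T)$ in $\theta_+\gamma$ gives a generator for $T$. This defines a map $\theta:MC_k(Y)\to MC_k(T)$. It respects (ii) by Proposition \ref{null}(a),(b). It respects (i) because exchanging the factors $\R$ and $J_+$ turns the sign $(-1)^{n-i}$ into $(-1)^{n+1-i}$.

Now let $j:T\to Y$ be any open inclusion and $\alpha\in MC_k(T)$. Write $\alpha$ in terms of generators, and choose $f$ positive on their carriers and negative outside $T$. Then $\theta_-$ kills these generators, so \eqref{sum} for $T$ gives $\theta(j_*\alpha)=\alpha$. Hence $j_*$ is injective. If $j_*\alpha$ also comes from an open set $U$, then $\alpha=\theta(j_*\alpha)$ is a combination of generators with carriers in $T\cap U$. By (B), this proves the first equation of \eqref{cosheaf}.

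For the second, apply \eqref{sum} on $T\cup U$, with $f$ positive on $T\setminus U$ and negative on $U\setminus T$. The third follows from (B), as carriers are compact, and so does $MC_k(\emptyset)=0$.\qed

\subsection{Proof of Proposition \ref{level}}
\label{s63}

By (A), $C^n_k(*)=0$ for $k>0$. Suppose $ae_n=0$. By (C), the geometric chain $a(\R^n,\id)$, with some terms of coefficient $0$ appended, is proper and null near $0$. Its multiplicity at a common regular value near $0$ is $a$, so $a=0$. It remains to show that a cycle of degree $k\le0$ is homologous to a multiple of $e_n$ if $k=0$, and to zero if $k<0$.

By (B) and (C) there is an open ball $X$ about $0$ such that the cycle is represented by a proper geometric chain $c=\sum_ia_i(V_i,s_i)$ in $X$, and $\pd c$ becomes a proper null chain $c'$ in $X$ on appending terms of coefficient $0$. Choose a common regular value $x\in\frac12X$ of the $s_i$, and define $\phi:\R\times X\to\R^n$ by $\phi(\lambda,z)=z-\lambda x$.

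If $K\subseteq\frac12X$ is compact, so is $K+[0,1]x\subseteq X$. Hence $\phi_*([0,1]\times c)$ and $\phi_*([0,1]\times c')$ are proper over $\frac12X$, and define elements of $C^n_*(*)$. There, by \eqref{leibniz},
\[
\pd\,\phi_*([0,1]\times c)=\textstyle\sum_ia_i[V_i,n,s_i-x]-c-\phi_*([0,1]\times c').
\]
The last term is zero by Proposition \ref{null}(a),(b). If $k<0$, then $s_i^{-1}(x)=\emptyset$, so $[V_i,n,s_i-x]=0$. If $k=0$, then $s_i$ is a finite trivial covering over a ball about $x$, so $[V_i,n,s_i-x]=\deg(s_i,x)\,e_n$ by (A) and (B).\qed

\subsection{Proof of Theorem \ref{coh}}
\label{s64}

Being null is a local condition, so $\dd$ is well defined by Proposition \ref{null}(c). As in (A), $\dd^2=0$, and $\cP^k=0$ for $k<0$.

Next consider \eqref{pull}. The fibre of $Y'\times_YV$ over $(x,y')\in\R^n\times Y'$ is the fibre of $V$ over $(x,f(y'))$. Interior points correspond, and at these the two derivatives have isomorphic kernels. The image of the first derivative is the preimage under $\id\times T_{y'}f$ of the image of the second. So good points correspond, and each multiplicity of the pullback is a sum of multiplicities of the original chain. Properness is preserved by base change. Thus $f^*$ respects (ii). By associativity of fibre products it respects (i) and is functorial, and by \eqref{leibniz} it commutes with $\dd$.

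Given a smooth map $g:\R\times Y'\to Y$, put
\[
G[V,n,s,t]=(-1)^{ke}\bigl[([0,1]\times Y')\times_YV,n,s,\pi_{Y'}\bigr].
\]
This respects (i). Suppose $c$ is proper and null over an open set $X\supseteq\{0\}\times Y$. Let $X'$ be the open set of $(x,y')$ with $(x,g(\lambda,y'))\in X$ for all $\lambda\in[0,1]$. Then $([0,1]\times Y')\times_Yc$ is proper and null over $\R\times X'$: for $0<\lambda<1$ it is a pullback of $c$, and elsewhere its good points have empty fibres. Pushing forward to $X'$ shows that $G$ respects (ii). By \eqref{leibniz}, $\dd G+G\dd=g_1^*-g_0^*$.

So for a ball $U\subseteq Y$, the pullback $\cP^*(*)\to\cP^*(U)$ is a homotopy equivalence. But $\cP^k(*)=MC_{-k}(*)$. By Theorem \ref{main}, the cohomology of $\cP^*(U)$ is therefore freely generated by $[U,0,0,\id]$. Passing to stalks, $\MC^*_Y$ is a resolution of $R_Y$, compatibly with pullbacks.

As in \S\ref{s62}, formula \eqref{cut} defines endomorphisms $\theta_\pm$ of the presheaf $\cP^k$, and so of $\MC^k_Y$, with $\theta_++\theta_-=\id$. Here $\theta_\pm$ vanishes over $\{\pm f<0\}$. Given a section $\alpha$ on an open neighbourhood $U$ of a closed set $K$, choose $f$ positive on $K$ and negative outside $U$. Then $\theta_+\alpha$ extends by zero to $Y$ and equals $\alpha$ near $K$. So $\MC^k_Y$ is soft.

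Finally we use two standard facts \cite[\S II.9, \S III.1]{Bre2}. Soft sheaves on a manifold are acyclic. Sheafifying singular cochains gives a soft resolution of $R_Y$, and the map from singular cochains to its global sections is a quasi-isomorphism. By the first fact, for any soft resolution $\mathcal F^*$ of $R_Y$ the maps
\[
\mathcal F^*(Y)\longrightarrow(\mathcal G\mathcal F^*)(Y)\longleftarrow(\mathcal GR_Y)(Y)
\]
are quasi-isomorphisms, where $\mathcal G$ is the total complex of the Godement resolution. Hence $\MC^*_Y(Y)$ is joined to the singular cochain complex by quasi-isomorphisms natural in $Y$. Taking cocones of the restrictions to $Z$ completes the proof.\qed

\end{document}
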